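# The Phase-Parameter relation by unfolding a return map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Avila and Moreira that a non-trivial analytic family of unimodal maps satisfies the Phase-Parameter relation at almost every non-regular parameter. The original argument needs a transverse perturbation of the unimodal map and a lamination of a Banach space of maps. We perturb only a return map, by an explicit affine formula, and obtain a lamination in $\mathbb C^2$ from the Argument Principle.

## 1. Introduction

A *unimodal map* is here an even real analytic map $f$ of $I=[-1,1]$ into itself, with $f(-1)=-1$, whose only critical point is $0$ and is non-degenerate. It is *Kupka-Smale* if all its cycles are hyperbolic. It is *regular* if, in addition, the orbit of $0$ is infinite and converges to an attracting cycle. An analytic family of unimodal maps is *non-trivial* if its regular parameters are dense.

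The Phase-Parameter relation (§3.2) says that, at small scales, the parameter line is an almost undistorted copy of the dynamical interval near $0$. Avila and Moreira established it for the quadratic family in [AM1], building on Lyubich's parapuzzle [L3]. In [AM] they proved the following theorem, on which their sharp statistical results for general families depend.

**Theorem A.** *In a non-trivial one-parameter analytic family of unimodal maps, the Phase-Parameter relation holds at almost every non-regular parameter.*

Our purpose is to give a simpler proof.

### 1.1. Earlier work

Lyubich's method applies to *full* families of complex return maps, in which the critical value sweeps a puzzle piece exactly once. A general family has no evident reason to be full. The proof in [AM], the only one we know, overcomes this in three steps. It constructs a special full family of unimodal maps through the given map. It shows that this family is transverse to the topological class, using the infinitesimal theory of [ALM]. It then transports the estimates along the lamination of a Banach space by topological classes, which is the main theorem of [ALM] and must first be extended beyond the quasiquadratic case. (See [CS] for a later and more general study of these classes.)

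None of these steps is needed below. Besides classical complex analysis, we quote facts about a single map ((F1)–(F3) and Theorem 5.4) and one fact about parameters: infinitely renormalizable maps form a null set (F4). The latter is taken from [ALM], as it is in [AM], and is used only to discard those maps in Lemma 9.1. Some such input is unavoidable, since Theorem A contains Lyubich's theorem [L4].

Several ingredients are adapted from earlier work. Full families and the Borel-Cantelli argument of §8.3 are due to Lyubich [L3]. Lemmas 4.1 and 4.2(a) are versions of the phase-parameter lemmas of [ALS]. Lemma 2.1 is Douady's (see [ALM]), the lens estimate in Lemma 6.1 goes back to Sullivan and to [FM], and the non-recurrent case is due to Sands [Sa]. Our unfolding plays the role of the bump perturbation of [ALM].

### 1.2. Outline of the proof of Theorem A

(1) We complexify a deep return map of $f_\lambda$ and add its critical value $u$ as a second parameter. The resulting maps need not be return maps of any unimodal map, so an affine formula suffices. For fixed $\lambda$ the family in $u$ is trivially full. The given family is a graph $u=c(\lambda)$.

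(2) Fullness implies that the equations "the critical orbit hits the boundary of the range" have simple roots in $u$. These roots therefore form a holomorphic motion over the $\lambda$-disk.

(3) By non-triviality the graph of $c$ is not a leaf of this motion, so its tangencies with the leaves are isolated. At any other point, the given family is itself full at small scales.

(4) One rescaling lemma yields both the size of parameter windows and the quasisymmetric estimates.

### 1.3. Structure of the paper

Background and definitions are in §§2–3. Full families are treated in §§4–5. The unfolding is constructed in §6, and steps (2) and (3) are carried out in §7. We prove the relation in §8 and finish the proof of Theorem A in §9.

## 2. Preliminaries

### 2.1. General notation

We write $\mathbb D_r(w)$ for a round disk, $\mathbb D_r=\mathbb D_r(0)$ and $\mathbb D=\mathbb D_1$. Constants denoted $C$ may change from line to line. For Jordan domains with $\overline W\subset V$, let $\operatorname{mod}(V,W)$ be the modulus of $V\setminus\overline W$, normalized by $\operatorname{mod}(\mathbb D_r,\mathbb D)=\log r$. If this modulus is large, then $W$ has small hyperbolic diameter in $V$, and
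$$\operatorname{dist}(W,\partial V)\ge C^{-1}e^{\operatorname{mod}(V,W)}\operatorname{diam}W. \tag{2.1}$$
If $V'\to V$ is a branched double covering and $W'$ is a component of the preimage of $W$, then $\operatorname{mod}(V',W')\ge\frac12\operatorname{mod}(V,W)$. Equality holds when $W$ contains the critical value.

A map from a subset of $\mathbb R$ to $\mathbb R$ is *$\gamma$-qs* if it extends to a real-symmetric $\gamma$-quasiconformal ($\gamma$-qc) map of $\mathbb C$.

### 2.2. Holomorphic motions

A set $X\subset\mathbb C$ *moves* over a pointed parameter domain if there are injections $h_\omega:X\to\mathbb C$, holomorphic in $\omega$ and equal to the identity at the base point. We write $x[\omega]=h_\omega(x)$ and call this function, or its graph, a *leaf*. A Jordan domain moves if its boundary does.

We use the $\lambda$-Lemma in the following form. A motion extends continuously to $\overline X$ [MSS]. Over a simply connected domain in $\mathbb C$ it extends to the whole plane [Sl], and $h_\omega$ is then $e^\rho$-qc, where $\rho$ is the hyperbolic distance from $\omega$ to the base point. A real-symmetric motion over $\mathbb D$ has a real-symmetric extension over $\mathbb D_{1/3}$, namely the canonical one of [BR]. So for real $\omega$ and small $\rho$, it gives a real-symmetric $(1+O(\rho))$-qc extension of $h_\omega$.

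**Lemma 2.1.** *Let the plane move over $\mathbb D$, and let $c$ be a holomorphic function that is not a leaf. Then the graph of $c$ is transverse to the leaves at every small $\lambda_1\ne0$.*

*Proof.* Let $\ell_0$ and $\ell_1$ be the leaves that meet $c$ at $0$ and at $\lambda_1$. Write $c-\ell_0=a\lambda^l+\cdots$ with $a\neq0$. The function $e=\ell_1-\ell_0$ equals $c-\ell_0\neq0$ at $\lambda_1$, so it has no zeros. For small $\lambda_1$ we have $|e|<1$ on $\mathbb D_{1/2}$. Harnack's inequality for $-\log|e|$ gives $|e'/e|(\lambda_1)=O(\log(1/|\lambda_1|))$. The logarithmic derivative of $c-\ell_0$ at $\lambda_1$ is asymptotic to $l/\lambda_1$. Hence $c'(\lambda_1)\ne\ell_1'(\lambda_1)$. ∎

## 3. Unimodal maps

### 3.1. Principal nest

Subintervals of $I$ are open. A symmetric interval is *nice* if the orbit of its boundary never enters it.

Let $\mathcal F$ be the class of Kupka-Smale, at most finitely renormalizable maps whose critical point is recurrent and not periodic. Let $\mathcal F_\kappa$ consist of those whose last renormalization has period $\kappa$ (with $\kappa=1$ if there is none). For $f\in\mathcal F_\kappa$, one of the two laps of $f^\kappa$ adjacent to $0$ is decreasing, and it contains a unique fixed point of $f^\kappa$. Let $I_1$ be the symmetric interval with this endpoint.

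Let $R_n$ be the first return map to $I_n$, let $I_n^j$ be its domains, and put $I_{n+1}=I_n^0\ni0$. Level $n$ is *central* if $R_n(0)\in I_{n+1}$. The $I_n$ are nice and shrink to $0$, and infinitely many levels are non-central. The map is *simple* if only finitely many levels are central.

For a finite, possibly empty, word $\underline d$ of non-zero indices, let $I_n^{\underline d}$ be the set of points with itinerary $\underline d$ under $R_n$. The corresponding iterate of $R_n$ maps it onto $I_n$, and $C_n^{\underline d}\subset I_n^{\underline d}$ denotes the preimage of $I_{n+1}$. We also set:

- $K_n$ is the closure of the set of endpoints of all $I_n^{\underline d}$ and $C_n^{\underline d}$;
- $\tau_n$ is the index with $R_n(0)\in I_n^{\tau_n}$;
- $\tilde I_{n+1}=(R_{n-1}|I_n)^{-1}(I_{n-1}^{\underline d})$, where $R_{n-1}(0)\in C_{n-1}^{\underline d}$;
- $\tilde K_n$ is the closure of $(\partial I_n\cup\bigcup_j\partial I_n^j)\setminus\tilde I_{n+1}$.

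### 3.2. The Phase-Parameter relation

A family $f_\lambda$ satisfies the *Phase-Parameter relation* at a parameter if the corresponding map $f$ is in $\mathcal F$ and simple, and the following holds. For large $n$ there are nested intervals $J_n$ around the parameter such that:

**(T1)** $J_n$ is the maximal interval carrying a continuous family of homeomorphisms $H_n[\lambda]$ of $I$, through the identity, such that $f_\lambda\circ H_n[\lambda]=H_n[\lambda]\circ f$ on $I\setminus I_{n+1}$ and $H_n[\lambda](I_{n+1})$ is the central return domain of $H_n[\lambda](I_n)$.

**(T2)** There is a homeomorphism $\Xi_n:\overline{I_n}\to\overline{J_n}$ such that, for $X=I_n^{\underline d}$ or $C_n^{\underline d}$, the set $\Xi_n(X)$ consists of the $\lambda\in J_n$ for which the first return of $0$ to $H_n[\lambda](I_n)$ lies in $H_n[\lambda](X)$.

Moreover, for every $\gamma>1$ and all large $n$, the following maps are $\gamma$-qs:

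- **PhPa1:** $\Xi_n$ on $K_n\cap\overline{I_n^{\tau_n}}$.
- **PhPa2:** $\Xi_n$ on $\tilde K_n$.
- **PhPh1:** $H_n[\lambda]$ on $K_n$, for $\lambda\in\Xi_n(I_n^{\tau_n})$.
- **PhPh2:** $H_n[\lambda]$ on $\tilde K_n$, for $\lambda\in J_n$.

*Remark.* The clause about the central domain in (T1) is explicit in [AM1] and implicit in [AM], whose proof constructs these same intervals. It is needed because the conjugacy alone survives past the end of $J_n$ at which the central branch becomes onto.

### 3.3. Known facts

Here $f=f_{\lambda_0}$ belongs to an analytic family, which we extend holomorphically in both variables.

**(F1)** (Mañé, see [MS, §III.5].) Let $T\ni0$ be an interval, and suppose that all cycles avoiding $T$ are hyperbolic. Then finitely many of them attract. The points whose orbits avoid $T$ and the basins of these cycles form a compact expanding set $K$, which is nowhere dense.

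Expansion persists under perturbation. In particular, there is $\delta>0$ with the following property for complex $\lambda$ near $\lambda_0$. Any orbit $x,\dots,f^n(x)$ staying $\delta$-close to $K$ determines an inverse branch of $f_\lambda^n$ on $\mathbb D_\delta(f^n(x))$, which is univalent, holomorphic in $\lambda$ and exponentially contracting.

**(F2)** ([K, Theorem B, Lemmas 2.2 and 5.2].) Let $f\in\mathcal F$, and let $f^r$ map an interval $T'$ diffeomorphically onto a small interval $T\ni0$. Its distortion over the middle half of $T$ is bounded by a constant independent of $r$ and $T$. Also $|T'|\to0$ as $|T|\to0$, uniformly in $r$.

**(F3)** (Decay of geometry [L1], [Sh].) If $f\in\mathcal F$, then $\liminf|I_{n+1}|/|I_n|=0$.

**(F4)** ([ALM, §2 and Theorem B].) A map is *quasiquadratic* if all $C^3$-close unimodal maps are topologically conjugate to quadratic maps. This holds if all its cycles are hyperbolic repelling. In a one-parameter analytic family of quasiquadratic maps with dense regular parameters, the infinitely renormalizable parameters have measure zero.

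We record a standard consequence of (F1).

**Lemma 3.1.** *Let $T[\lambda]$ be a continuous family of nice intervals over a parameter interval containing $\lambda_0$, whose endpoints are sent by a fixed iterate to a continuously varying cycle. Suppose that all cycles avoiding $T[\lambda]$ are hyperbolic, and that the immediate basins of the attracting ones avoid $\overline{T[\lambda]}$. Then there is a continuous family of homeomorphisms $H[\lambda]$ of $I$, with $H[\lambda_0]=\mathrm{id}$ and $H[\lambda](T)=T[\lambda]$, such that $f_\lambda\circ H[\lambda]=H[\lambda]\circ f$ outside $T$.*

*Proof.* The set $\partial I$, the orbit of $\partial T[\lambda]$ and the endpoints of these immediate basins form a finite invariant set. By hyperbolicity it varies continuously and without collisions. The map $f_\lambda$ is monotone on each complementary interval other than $T[\lambda]$. Choose $H[\lambda]$ to be affine on $T$ and a conjugacy on the immediate basins, and pull back. This gives an increasing bijection between two open sets, both dense by (F1). It extends to the required homeomorphism. ∎

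## 4. Full domains

Let $\Lambda$ be a Jordan domain, and let $\psi$ be holomorphic on $\Lambda$ and continuous on $\overline\Lambda$. Let a Jordan domain $V$ move by $h$ over a simply connected neighborhood of $\overline\Lambda$. We say that $V$ is *full for $\psi$, with window $\Lambda$,* if:

- $\psi(\omega)\in V[\omega]$ for $\omega\in\Lambda$;
- $\psi(\omega)=h_\omega(\chi(\omega))$ on $\partial\Lambda$, for some homeomorphism $\chi:\partial\Lambda\to\partial V$.

A point or subset of $V[\omega]$ depending on $\omega\in\Lambda$ is *interior* if its distance to $\partial V[\omega]$ is bounded below.

**Lemma 4.1.** *Let $V$ be full for $\psi$.*

*(a) If $s$ is holomorphic on $\Lambda$ and interior, then $\psi-s$ has exactly one zero in $\Lambda$, and it is simple.*

*(b) If $W$ is an interior Jordan domain moving over $\Lambda$, then $\Lambda_W=\{\omega\in\Lambda:\psi(\omega)\in W[\omega]\}$ is a Jordan domain compactly contained in $\Lambda$, and $W$ is full with window $\Lambda_W$.*

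*Proof.* (a) Extend $h$ to the plane, and put $\chi(\omega)=h_\omega^{-1}(\psi(\omega))$ and $\sigma(\omega)=h_\omega^{-1}(s(\omega))$. The values of $\sigma$ lie in a closed Jordan disk $V'\subset V$, which $\chi$ avoids near $\partial\Lambda$. The number of zeros is the winding number of $h_\omega(\chi(\omega))-h_\omega(\sigma(\omega))$ along a curve close to $\partial\Lambda$. Contract the subscript of $h$ to the base point, contract $\sigma$ to a point inside $V'$, and push the curve to $\partial\Lambda$. No zero is met. So the number of zeros is the degree of $\chi|\partial\Lambda$, which is $\pm1$, hence $1$.

(b) Extend the motion of $\partial W$ to the plane. For $x\in\overline W$, let $\Xi(x)$ be the zero of $\psi-x[\cdot]$. The map $\Xi$ is continuous by Rouché's Theorem, and injective because leaves are disjoint. So $\Lambda_W=\Xi(W)$ is a Jordan domain, and $\Xi^{-1}$ is the required boundary homeomorphism. ∎

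For any interior set $X$ moving over $\Lambda$, we call the map $\Xi:X\to\Lambda$ defined in this way the *holonomy*.

**Lemma 4.2.** *In Lemma 4.1(b), suppose that the base point lies in $\Lambda_W$ and that $\operatorname{mod}(V[\omega],W[\omega])\ge\mu$ on $\Lambda$, where $\mu$ exceeds an absolute constant. Then:*

*(a) $\operatorname{mod}(\Lambda,\Lambda_W)\ge\mu-C$.*

*(b) If $X$ moves over $\Lambda$ with $X[\omega]\subset\overline{W[\omega]}$, its holonomy extends to a $(1+Ce^{-\mu})$-qc map of the plane. The extension is real-symmetric if the data are.*

*Proof.* By (2.1), $\operatorname{dist}(W[\omega],\partial V[\omega])\ge2R\operatorname{diam}W[\omega]$ with $R=e^\mu/C$. Fix $x_0\in X$ and let $\omega_*=\Xi(x_0)$. For $x\in X$ and $|\zeta|<R$, the function $x_0[\omega]+\zeta(x[\omega]-x_0[\omega])$ is interior. So the equation
$$\psi(\omega)-x_0[\omega]=\zeta\,(x[\omega]-x_0[\omega]) \tag{4.1}$$
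has a unique solution $\Xi_\zeta(x)\in\Lambda$, which is simple and hence holomorphic in $\zeta$. We have $\Xi_0\equiv\omega_*$ and $\Xi_1=\Xi$.

By the Schwarz Lemma, $\Xi(X)$ lies in the image of $\overline{\mathbb D}_{1/R}$ under the Riemann map $(\mathbb D,0)\to(\Lambda,\omega_*)$. Taking $X=\overline W$ gives (a).

For $\zeta\neq0$ the map $x\mapsto(\Xi_\zeta(x)-\omega_*)/\zeta$ is injective. Differentiating (4.1) shows that at $\zeta=0$ it becomes
$$x\mapsto\frac{x[\omega_*]-x_0[\omega_*]}{(\psi-x_0[\cdot])'(\omega_*)},$$
an injective affine function of $x[\omega_*]$. These maps therefore define a holomorphic motion over $\mathbb D_R$. Up to affine maps, $\Xi$ is the composition of $x\mapsto x[\omega_*]$ with this motion at $\zeta=1$. Both are evaluated at hyperbolic distance $O(1/R)$ from their base points, so (b) follows from the $\lambda$-Lemma. ∎

## 5. Puzzle and parapuzzle geometry

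### 5.1. Box maps

A *box map* is a map $g:\bigcup U^j\to U$, where the $U^j$ are countably many Jordan domains with disjoint closures in the Jordan domain $U$. Each branch extends holomorphically across $\partial U^j$, without critical points there. It is a conformal isomorphism onto $U$ for $j\ne0$, and a double covering ramified at $0$ for $j=0$. Let $c=g(0)$.

A *piece of depth $d$* is a component of $g^{-d}(U)$. Two pieces are nested or disjoint. A point $x$ *exits at time $k$* if $g^k(x)\in\partial U$. The boundary of a piece of depth $d$ exits at time $d$, and no point of the piece exits by that time.

A *family* of box maps over a simply connected domain $\Omega$ in $\mathbb C$ or $\mathbb C^2$ is one whose branches depend holomorphically on $\omega$ and whose domains $U$, $U^j$ move equivariantly. We also require that, for each $j$, the distance from $U^j[\omega]$ to $\partial U[\omega]$ be bounded below.

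For a piece $V\ni c$, let $E(V)$ be the set of points that exit without entering the central piece $U^0\cap g^{-1}(V)$.

**Lemma 5.1.** *Let $V\ni c$ have depth $d$, and suppose that $c(\omega)$ does not exit by time $d$ for any $\omega\in\Omega$. Then $E(V)$ moves equivariantly over $\Omega$. Every piece with boundary in $E(V)$ is continued by a piece of $g_\omega$, and $c(\omega)\in V[\omega]$.*

*Proof.* Let $E^k\subset E(V)$ consist of the points that exit at time $k$. Then $E^0=\partial U$. The set $E^{k+1}$ consists of the preimages of $E^k$ under the non-central branches and of $E^k\setminus V$ under the central branch.

Suppose that $E^0,\dots,E^k$ move. The leaves through $E^k\setminus V$ avoid $c(\omega)$. For $k\le d$ this is the hypothesis. For $k>d$ they are separated from $c(\omega)$ by the moving curve $\partial V\subset E^d$, which $c(\omega)$ never crosses. Since $\Omega$ is simply connected, these leaves lift to disjoint leaves through $E^{k+1}$. Leaves with different exit times cannot meet. The statement about pieces follows by induction on the depth. ∎

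### 5.2. The parapuzzle nest

Put $U_0=V_0=U$ and $U_{n+1}=U^0\cap g^{-1}(V_n)$. If the orbit of $c$ enters $U_{n+1}$, let $V_{n+1}\ni c$ be its domain of first landing to $U_{n+1}$; otherwise the nest stops. Let $d_n$ be the depth of $V_n$, which increases strictly with $n$, and let $E_n=E(V_n)$.

The first landing map $L_n:V_n\to U_n$ is conformal, and $\psi_n=L_n(c)$ is the first return of $0$ to $U_n$. Define $R_n$, central levels, and pieces $U_n^j$, $U_n^{\underline d}$, $W_n^{\underline d}$ as we defined their real counterparts, with $W_n^{\underline d}$ corresponding to $C_n^{\underline d}$. These pieces and $V_{n+1}$ have their boundaries in $E_n$.

In a one-parameter family, a piece $V\ni c$ is called *full* if its continuation as a piece is full for $c(\omega)$. Its window is then the component of the base point in the set where $c(\omega)$ does not exit by the depth of $V$. For $V=U$ we allow the window to be all of $\Omega$.

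**Lemma 5.2.** *Let $V_n$ be full, with window $\Lambda_n$. Then $E_n$ moves over $\Lambda_n$, and $U_n$ is full for $\psi_n$ with the same window. Let $P$ be $V_n$ or $U_n$. Every point of $E_n\cap P$, and every smaller piece in $P$ with boundary in $E_n$, is interior to $P$. In particular, if $V_{n+1}$ is defined, it is full, with window $\Lambda_{n+1}\Subset\Lambda_n$.*

*Proof.* The first claim is Lemma 5.1, and the second follows by applying $L_n$. Let $d$ be the depth of $P$. The map $g_\omega^d$ sends $\partial P[\omega]$ to $\partial U[\omega]$, and it sends the point or smaller piece into one fixed $\overline{U^j[\omega]}$. It is uniformly continuous on $\overline{P[\omega]}$, uniformly for $\omega\in\overline{\Lambda_n}$. This gives the lower bound on the distance. The last claim is Lemma 4.1(b). ∎

### 5.3. Moduli

Write $\mu_n=\operatorname{mod}(U_n,U_{n+1})$. For $n\geq1$ this equals $\frac12\operatorname{mod}(V_{n-1},V_n)$.

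**Lemma 5.3.** *We have $\operatorname{mod}(U_m,W_m^{\underline d})\ge\mu_m$ and $\operatorname{mod}(U_{m+1},U_{m+1}^j)\ge\mu_m/2$. If levels $m,\dots,m'-1$ are central and $\underline d\ne\emptyset$, then $\operatorname{mod}(U_{m'},W_{m'}^{\underline d})\ge\mu_m$.*

*Proof.* The annulus $U_m^{\underline d}\setminus\overline{W_m^{\underline d}}$ is isomorphic to $U_m\setminus\overline{U_{m+1}}$, which gives the first bound. The double covering $G=R_m|U_{m+1}$ maps $U_{m+1}^j$ onto some $W_m^{\underline e}$, which gives the second.

In the last case, $G^{m'-m}$ is an unbranched covering of $U_m\setminus\overline{U_{m+1}}$ by $U_{m'}\setminus\overline{U_{m'+1}}$. It sends $W_{m'}^{\underline d}$ into some $W_m^{\underline e}$ with $\underline e\ne\emptyset$. The disk $U_m^{\underline e}$ lifts univalently, and the first argument applies to the lift. ∎

Assume now that the nest is infinite, with infinitely many non-central levels. Put $n_0=0$, and let $n_k-1$ be the $k$-th non-central level. We use Lyubich's theorem on the growth of moduli, in the form for return maps that is also used in [AM].

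**Theorem 5.4** ([L2, Theorem III]). *There is an absolute constant $b>0$ such that $\mu_0\ge1$ implies $\mu_{n_k}\ge bk$ for all $k$.*

Lemma 5.3 gives $\mu_{n_{k+1}}\ge\mu_{n_k}/2$. Thus $\mu_{n_k}\ge\max(bk,2^{-k}\mu_0)$, and $\inf_k\mu_{n_k}\to\infty$ as $\mu_0\to\infty$.

In a family, $\mu_n$ denotes the value at the base point. Where the windows exist, put
$$\underline\mu_n=\inf_{\omega\in\Lambda_n}\operatorname{mod}(U_n[\omega],U_{n+1}[\omega]),\qquad \nu_n=\operatorname{mod}(\Lambda_n,\Lambda_{n+1}).$$
There is an absolute constant $C_0$ such that
$$\nu_{n-1}\ge C_0\ \Longrightarrow\ \underline\mu_n\ge\mu_n/2, \tag{5.1}$$
$$\underline\mu_{n_k}\ge C_0\ \Longrightarrow\ \min(\nu_{n_k},\nu_{n_{k+1}-1})\ge\underline\mu_{n_k}-C. \tag{5.2}$$
For (5.1), the pair $(V_{n-1},V_n)$ moves over $\Lambda_{n-1}$, with dilatation at most $2$ on $\Lambda_n$. For (5.2), let $n$ be $n_k$ or $n_{k+1}-1$. The map $L_n$ identifies $(V_n,V_{n+1})$ with a pair $(U_n,W_n^{\underline d})$. By Lemma 5.3 its modulus is at least $\underline\mu_{n_k}$ throughout $\Lambda_n$, so Lemma 4.2(a) applies.

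**Proposition 5.5.** *There is an absolute constant $M$ with the following property. If $V_0$ is full and $\underline\mu_0\ge M$, then $\nu_{n_k}$ and $\nu_{n_{k+1}-1}$ are at least $bk/2-C$. In particular, the windows shrink to the base point.*

*Proof.* Choose $M\ge C_0+C$ so that $\mu_0\ge M$ implies $\mu_{n_k}\ge2(C_0+C)$ for all $k$. Applying (5.2) and (5.1) alternately gives $\underline\mu_{n_k}\ge\mu_{n_k}/2\ge C_0+C$ for every $k\ge1$. Now use (5.2) and Theorem 5.4. ∎

## 6. Construction of the unfolding

In §§6–8 we fix a non-trivial analytic family and a parameter $\lambda_0$ with $f=f_{\lambda_0}\in\mathcal F_\kappa$. We let $\Delta$ be a complex disk centered at $\lambda_0$, which we shrink finitely many times.

### 6.1. Complex landing branches

Write $I_N=(-p,p)$. A *landing interval* $T$ is a component of the set of points whose orbits enter $I_N$, and $r_T\ge0$ is its time of first entry. This includes $T=I_N$.

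**Lemma 6.1.** *Given $A>2$, there are arbitrarily large $N$ with $(-4Ap,4Ap)\subset I_{N-1}$ and the following property. If $\Delta$ is small, then for every $T$ the inverse of $f^{r_T}:T\to I_N$ continues to a univalent inverse branch $\phi_{T,\lambda}$ of $f_\lambda^{r_T}$ on $\mathbb D_{Ap}$, holomorphic in $\lambda\in\Delta$.*

*Proof.* The inclusion is provided by (F3). A pullback of $I_{N-1}$ that contains $0$ lies in $I_N$, so each inverse branch extends diffeomorphically to $I_{N-1}$.

Let $T_i$ and $\hat T_i$ be the successive pullbacks of $I_N$ and $(-2Ap,2Ap)$ along one branch. The $T_i$ are disjoint. By (F2), $|\hat T_i|\le CA|T_i|$ and $\max|\hat T_i|\to0$ as $N\to\infty$. Hence $\sum|\hat T_i|^2\to0$, uniformly over the branches.

For $J=(a,a')$ consider the lens
$$D_\theta(J)=\Big\{z:\Big|\arg\frac{z-a}{a'-z}\Big|<\theta\Big\},\qquad\theta\le3\pi/4.$$
It is a round disk for $\theta=\pi/2$. The inverse branches of $f$ have the form $\pm\sqrt{\varphi}$, where $\varphi$ is real-symmetric and univalent near $f(I)$. By the Schwarz Lemma in slit planes, the square root maps $D_\theta(J)$ into $D_\theta(\sqrt J)$ when $J\subset\mathbb R_+$.

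The map $\varphi$ multiplies the ratio in the definition of $D_\theta(J)$ by $[z,a]/[z,a']$, where $[z,a]=(\varphi(z)-\varphi(a))/(z-a)$. The logarithm of this factor is real on the real line and has derivative $O(|J|)$. So $\varphi$ increases $\theta$ by $O(|J|^2)$. For large $N$ the total increase along the branch is less than $\pi/4$. Thus $\phi_{T,\lambda_0}$ is defined and univalent on $\mathbb D_{2Ap}$.

Let $K$ and $\delta$ be given by (F1) for $I_N$. As $r_T\to\infty$, the points $\phi_{T,\lambda_0}(0)$ accumulate only on $K$. Also $\operatorname{diam}\phi_{T,\lambda_0}(\mathbb D_{Ap})\to0$, by Koebe's Theorem. Choose $r$ so that, for $r_T\ge r$, these points are $\delta$-close to $K$ and these diameters are less than $\delta/2$. The finitely many branches with $r_T\le r$ persist on $\mathbb D_{Ap}$ for $\lambda$ near $\lambda_0$. Every other branch is one with $r_T=r$ followed by a branch given by (F1). ∎

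The preperiodic point $p$ has a holomorphic continuation $p[\lambda]$. Put
$$q[\lambda]=f_\lambda(p[\lambda]),\qquad x_T[\lambda]=\phi_{T,\lambda}(0).$$
The finite orbit of $q=f(p)$ avoids $I_{N-1}$, so we may assume that the orbit of $q[\lambda]$ avoids $\mathbb D_{Ap}$. Then $\phi_{T,\lambda}$ omits $q[\lambda]$, and Koebe's Theorem gives, with $C$ absolute,
$$|\phi_{T,\lambda}(z)-x_T[\lambda]|\le CA^{-1}\,|x_T[\lambda]-q[\lambda]|\qquad(|z|\le2p). \tag{6.1}$$

A branch of positive time omits the critical point $0$. It follows that distinct branches with equal times have disjoint images. Indeed, at the last step where they differ they are negatives of each other, so a common value would be $0$. It also follows that $x_T[\lambda]\ne x_{T'}[\lambda]$ when the times differ.

So $q$ and the points $x_T$ move over $\Delta$. After shrinking $\Delta$, extend this to a real-symmetric motion $h$ of the plane with dilatation at most $2$.

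### 6.2. The unfolding

Let $B$ be the round disk centered at $f(0)$ with $q\in\partial B$, and let $B[\lambda]=h_\lambda(B)$. Let $U[\lambda]$ be the component of $f_\lambda^{-1}(B[\lambda])$ that contains $0$. For $N$ large and $\Delta$ small, $\overline{U[\lambda]}\subset\mathbb D_{2p}$, and $f_\lambda:U[\lambda]\to B[\lambda]$ is a double covering ramified at $0$. Put $P_T[\lambda]=\phi_{T,\lambda}(U[\lambda])$.

Let $T_*$ be the landing interval that contains $f(0)$. For small $\Delta$ we have $f_\lambda(0)=\phi_{T_*,\lambda}(c(\lambda))$, with $c$ holomorphic and $c(\lambda)\in U[\lambda]$. On the simply connected domain
$$\Omega=\{(\lambda,u):\lambda\in\Delta,\ u\in U[\lambda]\},$$
let $\alpha_{\lambda,u}$ be the affine map that fixes $q[\lambda]$ and sends $f_\lambda(0)$ to $\phi_{T_*,\lambda}(u)$. For each $T$ that meets $(q,f(0)]$, define
$$g_{\lambda,u}=\phi_{T,\lambda}^{-1}\circ\alpha_{\lambda,u}\circ f_\lambda\quad\text{on}\quad U[\lambda]\cap(\alpha_{\lambda,u}\circ f_\lambda)^{-1}(P_T[\lambda]).$$

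**Proposition 6.2.** *For $A$ large and $\Delta$ small, $g_{\lambda,u}$ is a family of box maps over $\Omega$, with critical value $u$ and with $\mu_0\ge M$ everywhere. For real $\lambda$, the real trace of $g_{\lambda,c(\lambda)}$ is the first return map of $f_\lambda$ to $I_N[\lambda]=(-p[\lambda],p[\lambda])$.*

*Proof.* By (6.1), the multiplier of $\alpha_{\lambda,u}$ is $1+O(1/A)$. So $\overline{P_T[\lambda]}$ and its preimage under $\alpha_{\lambda,u}$ both lie in the closed disk $S_T[\lambda]$ with center $x_T[\lambda]$ and radius $CA^{-1}|x_T[\lambda]-q[\lambda]|$. Since $2$-qc maps of the plane are uniformly quasisymmetric,
$$h_\lambda^{-1}(S_T[\lambda])\subset\mathbb D_{\epsilon|x_T-q|}(x_T),\qquad\epsilon\to0\text{ as }A\to\infty.$$
Comparing these disks with $B$, we obtain:

(i) If $T$ lies to the left of $q$, then $S_T[\lambda]$ is disjoint from $\overline{B[\lambda]}$.

(ii) If $T$ meets $(q,f(0)]$, then $S_T[\lambda]\subset B[\lambda]$.

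(iii) The modulus of $B[\lambda]\setminus S_{T_*}[\lambda]$ tends to infinity with $A$.

We claim that the $\overline{P_T[\lambda]}$ are pairwise disjoint. Suppose that two of them meet. As noted above, their times differ, say $r_T<r_{T'}$. Applying $f_\lambda^{r_T}$, we find that $\overline{U[\lambda]}$ meets $\overline{P_{T''}[\lambda]}$ for some $T''\ne I_N$. Then $\overline{B[\lambda]}$ meets $\overline{P_{f(T'')}[\lambda]}$. But $f(T'')$ lies to the left of $q$, which contradicts (i).

By (ii), the domains of $g_{\lambda,u}$ are therefore Jordan domains with disjoint closures in $U[\lambda]$. There is one for $T_*$, which contains $0$, and there are two for each other $T$. Their boundaries move, being unbranched lifts of the moving curves $\partial P_T[\lambda]$. Each domain lies in $U[\lambda]\cap f_\lambda^{-1}(S_T[\lambda])$, a compact set independent of $u$. After shrinking $\Delta$, this bounds its distance to $\partial U[\lambda]$ from below.

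We have $g_{\lambda,u}(0)=u$ by definition, and $\mu_0\ge M$ by (iii).

For $u=c(\lambda)$ the affine map is the identity. By (F1), Lemma 3.1 applies to $I_N[\lambda]$ for real $\lambda$ near $\lambda_0$. Hence the landing intervals of $f_\lambda$ are exactly the $P_T[\lambda]\cap\mathbb R$, and the last claim follows. ∎

From now on we shift the indices of the principal nest so that $I_N$ is called $I_0$. Suppose that $f_\lambda\in\mathcal F_\kappa$ and $\lambda$ is near $\lambda_0$. The fixed point defining its principal nest is the continuation of that of $f$, by uniqueness, and the finitely many return times leading to $I_0$ persist. So $I_0[\lambda]$ belongs to the principal nest of $f_\lambda$. A real-symmetric piece meets $\mathbb R$ in one interval, so the real traces of the $U_n$ form the rest of that nest.

## 7. Transversality

For fixed $\lambda$, we call $u\mapsto g_{\lambda,u}$ a *vertical family*. Its range does not move and its critical value is $u$, so $V_0$ is full. By Lemma 5.2, so is every $V_n$ that is defined, whatever the base point.

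### 7.1. The lamination

Let $Z\subset\Omega$ be the set of parameters whose critical value exits.

**Lemma 7.1.** *The set $Z$ is a disjoint union of graphs of holomorphic functions on $\Delta$. The exit time is constant on each graph.*

*Proof.* Fix $y\in\partial U$ and indices $j_0,\dots,j_{k-1}$. Let $Z'$ be the set of $(\lambda,u)\in\Omega$ such that $g_{\lambda,u}^i(u)\in\overline{U^{j_i}[\lambda,u]}$ for $i<k$, and
$$g_{\lambda,u}^k(u)=y[\lambda]. \tag{7.1}$$
These sets partition $Z$. Each is closed in $\Omega$ and projects properly to $\Delta$, because $U^{j_0}$ stays away from $\partial U$. Near any of its points, $Z'$ is defined by (7.1) alone.

It suffices to show that the roots of (7.1) in $u$ are simple. For then $Z'\to\Delta$ is a finite covering, and $Z'$ is a union of disjoint graphs.

Take a root $u$ as base point of the vertical family. Since $d_n<k$, the nest stops at some $V_n$, and $u\in E_n\cap V_n$. By Lemma 5.2 the leaf $s$ through $u$ is interior to $V_n$. By Lemma 4.1(a), $u'-s(u')$ has a simple zero at $u'=u$. Now $g^k_{\lambda,u'}(s(u'))=y[\lambda]$, and $Dg^k_{\lambda,u}(u)\ne0$ because the orbit avoids $U_{n+1}$. So $g^k_{\lambda,u'}(u')-y[\lambda]$ also has a simple zero at $u$. ∎

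Extend these graphs, together with the motion of $\partial U[\lambda]$, to a motion $\mathcal H$ of the $u$-plane over $\Delta$.

**Lemma 7.2.** *The graph of $c$ is not a leaf of $\mathcal H$.*

*Proof.* The critical point of $f$ is recurrent, so $(\lambda_0,c(\lambda_0))\notin Z$. If the graph were a leaf, it would be disjoint from $Z$. By Lemma 5.1, the whole nest $I_n[\lambda]$ would then persist for all real $\lambda\in\Delta$, with constant return times $t_n\to\infty$ of $0$ to $I_n[\lambda]$.

Take such a $\lambda$ with $f_\lambda$ regular. The critical orbit visits every $I_n[\lambda]$ infinitely often, so its limit cycle meets $\overline{I_{n+2}[\lambda]}\subset I_{n+1}[\lambda]$ for every $n$. The period of this cycle is then at least $t_n$ for every $n$, which is absurd. ∎

By Lemma 2.1, the graph of $c$ is transverse to $\mathcal H$ over a punctured neighborhood of $\lambda_0$. Let $Y$ be the set of real parameters in a small such neighborhood whose maps lie in $\mathcal F_\kappa$.

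### 7.2. The given family is full

**Proposition 7.3.** *Let $\lambda_1\in Y$. In the family $g_{\lambda,c(\lambda)}$ based at $\lambda_1$, the piece $V_n$ is full for all large $n$. Moreover, $\nu_{n_k}$ and $\underline\mu_{n_k}$ grow at least linearly in $k$.*

*Proof.* Base $\mathcal H$ at $\lambda_1$, and put $u_1=c(\lambda_1)$. Let $\Lambda_n^v$ be the windows of the vertical family based at $(\lambda_1,u_1)$. Proposition 5.5 applies to them, so they shrink to $u_1$.

By transversality, a small moving disk $\mathbb D_r(\mathcal H_\lambda(u_1))$ is full for $c$. Apply Lemma 4.2 to a much smaller disk around $u_1$, moved by $\mathcal H$. Its holonomy $\Xi$ satisfies
$$c(\Xi(u))=\mathcal H_{\Xi(u)}(u)$$
and extends to a $2$-qc map of the plane. For large $n$ put $\Lambda_n=\Xi(\Lambda_n^v)$.

The tube $\Omega_n=\{(\lambda,\mathcal H_\lambda(u)):\lambda\in\Delta,\ u\in\Lambda_n^v\}$ is simply connected. By Lemma 7.1, the critical value does not exit by time $d_n$ anywhere in it. By Lemma 5.1, over $\Omega_n$ the piece $V_n$ contains the critical value and the piece $V_{n+1}$ moves. In particular, $V_{n+1}$ moves over $\Lambda_n$ in the given family and contains $c(\lambda)$ for $\lambda\in\Lambda_{n+1}$.

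Let $\chi:\partial\Lambda_{n+1}^v\to\partial V_{n+1}$ be the vertical boundary homeomorphism, and take $u\in\partial\Lambda_{n+1}^v$. The leaf of $\mathcal H$ through $u$ lies in $Z\cap\Omega_n$. Along it, the critical value and the continuation of $\chi(u)$ are unbranched preimages of the same moving point of $\partial U$. They agree at $\lambda_1$, so they agree on the whole leaf, and in particular at $\lambda=\Xi(u)$. Thus $V_{n+1}$ is full in the given family, with window $\Lambda_{n+1}$ and boundary homeomorphism $\chi\circ\Xi^{-1}$.

Since $\Xi$ is $2$-qc, $\nu_{n_k}$ and $\nu_{n_k-1}$ are at least half their vertical values, so they grow at least linearly. By (5.1) and Theorem 5.4, so does $\underline\mu_{n_k}$. ∎

## 8. The Phase-Parameter relation

**Theorem 8.1.** *The Phase-Parameter relation holds at every simple parameter of $Y$, and almost every parameter of $Y$ is simple.*

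Fix $\lambda_1\in Y$. All dynamical objects now refer to $f_{\lambda_1}$ and to the real-symmetric family $g_{\lambda,c(\lambda)}$. For large $n$, the window $\Lambda_n$ is real-symmetric, so $J_n=\Lambda_n\cap\mathbb R$ is an interval.

### 8.1. The topological relation

Let $\lambda\in J_n$, and consider a cycle of $f_\lambda$ that avoids $I_{n+1}[\lambda]$. If it avoids $I_0[\lambda]$, it is hyperbolic by the choice of $\Delta$. Otherwise, let $i\le n$ be the deepest level that it meets. It is then a cycle of the non-central branches $U_i^j\to U_i$, so it is repelling by the Schwarz Lemma. Lemma 3.1 therefore provides $H_n[\lambda]$.

At an endpoint of $J_n$, the critical orbit hits $\partial I_n[\lambda]$ before entering $I_n[\lambda]$, and so it never returns. There is no central domain, and $J_n$ is maximal. This proves (T1).

On the endpoints of the $I_n^{\underline d}$ and $C_n^{\underline d}$, both $H_n[\lambda]$ and the motion of $E_n$ follow the same unbranched preimages of $\partial I_n[\lambda]$. By continuity they agree on $K_n\subset\overline{E_n}$.

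Every $x\in K_n\cap I_n$ is interior to $U_n$. To see this, let $d$ be the depth of $U_n$. The point $g^d(x)\in U$ lies either in some $\overline{U^j}$ or in the closure of $\bigcup\partial U^j$. The latter set moves over all of $\Delta$. In both cases the leaf through $g^d(x)$ stays away from $\partial U$ over $\Lambda_n$, and the proof of Lemma 5.2 applies.

So $\psi_n-x[\cdot]$ has a unique zero $\Xi_n(x)$ in $\Lambda_n$, and it is simple. As $\lambda$ crosses $J_n$, the point $\psi_n(\lambda)$ goes from one endpoint of $I_n[\lambda]$ to the other. Hence $\Xi_n(x)$ is real, and $\psi_n(\lambda)-x[\lambda]$ changes sign there and nowhere else.

Send $\partial I_n$ to the corresponding endpoints of $J_n$. Then $\Xi_n$ is strictly monotone on $K_n$. It is continuous because $H_n[\lambda]^{-1}(\psi_n(\lambda))$ is a continuous left inverse on $J_n$ with values in $I_n$. Extending $\Xi_n$ affinely over the gaps of $K_n$ gives (T2).

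### 8.2. The quasisymmetric estimates

Suppose that $f_{\lambda_1}$ is simple. Then every large $n$ is one of the $n_k$, so $\underline\mu_n\to\infty$.

*PhPa1 and PhPh1.* Apply Lemma 4.2 over $\Lambda_n$, with
$$\psi=\psi_n,\qquad V=U_n,\qquad W=U_n^{\tau_n},\qquad X=K_n\cap\overline{I_n^{\tau_n}}.$$
By Lemma 5.3 the modulus is at least $\underline\mu_{n-1}/2$ throughout $\Lambda_n$. Part (b) gives PhPa1. By part (a), $\Xi_n(I_n^{\tau_n})$ has small hyperbolic diameter in $\Lambda_n$. Since all of $K_n$ moves over $\Lambda_n$, the $\lambda$-Lemma gives PhPh1.

*PhPa2 and PhPh2.* Let $\psi_{n-1}(\lambda_1)\in W_{n-1}^{\underline d}$, where $\underline d\ne\emptyset$ because the level is non-central. Put $\tilde V=L_{n-1}^{-1}(U_{n-1}^{\underline d})$. By Lemmas 5.2 and 4.1(b), $\tilde V$ is full, with a window $\tilde\Lambda$ satisfying $\Lambda_n\subset\tilde\Lambda\Subset\Lambda_{n-1}$.

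The conformal map $\tilde V\to U_{n-1}$ extends $L_n$. Thus $\psi_n$ extends to $\tilde\Lambda$, and $U_{n-1}$ is full for it. The real trace of $U^0\cap g^{-1}(\tilde V)$ is $\tilde I_{n+1}$. Hence $\tilde K_n\subset\overline{E(\tilde V)}$, and by Lemma 5.1 the set $\tilde K_n$ moves over $\tilde\Lambda$, inside $\overline{U_n[\lambda]}$.

Apply Lemma 4.2 over $\tilde\Lambda$, with
$$\psi=\psi_n,\qquad V=U_{n-1},\qquad W=U_n,\qquad X=\tilde K_n.$$
The modulus is at least $\underline\mu_{n-1}$, and the window of $W$ is $\Lambda_n$. Part (b) gives PhPa2. Part (a) and the $\lambda$-Lemma give PhPh2.

### 8.3. Simple maps

By Proposition 7.3 and (2.1), each $\lambda_1\in Y$ satisfies
$$|J_{n_k+1}|\le k^{-2}|J_{n_k}| \tag{8.1}$$
for all large $k$. Let $Y_k$ be the set of $\lambda_1\in Y$ for which these two windows are defined, (8.1) holds, and level $n_k$ is central. Every run of central levels is finite and starts at some $n_k$. So a non-simple parameter of $Y$ lies in infinitely many $Y_k$.

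Suppose that the intervals $J_{n_k}$ of two points of $Y_k$ intersect. The nest at a common parameter determines $n_k$ and $d_{n_k}$ for both. Each interval is a component of the set of real parameters where the critical value does not exit by time $d_{n_k}$, so the intervals coincide. Their subintervals $J_{n_k+1}$ coincide too, since each consists of the parameters at which level $n_k$ is central.

Thus $Y_k$ is covered by intervals of total length at most $k^{-2}|\Delta\cap\mathbb R|$. The Borel-Cantelli Lemma completes the proof of Theorem 8.1. ∎

## 9. Proof of Theorem A

**Lemma 9.1.** *In a non-trivial analytic family, almost every non-regular parameter lies in $\mathcal F$.*

*Proof.* For each $n$, the parameters with a neutral cycle of period $n$ are the projection of a compact analytic set. They form a finite union of points and intervals, and non-triviality excludes intervals. Likewise, each relation $f_\lambda^n(0)=f_\lambda^{n'}(0)$ with $n\neq n'$ has finitely many solutions. So we may restrict to Kupka-Smale maps with infinite critical orbit.

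*Infinitely renormalizable maps.* Cycles of large period are repelling [MS, Chapter IV, Theorem B]. So a deep renormalization of an infinitely renormalizable Kupka-Smale map has only repelling cycles, and it is quasiquadratic. This renormalization persists for nearby parameters and gives a non-trivial analytic family of quasiquadratic maps. By (F4), the infinitely renormalizable parameters have measure zero.

*Non-recurrent maps.* Fix $\epsilon>0$. Let $X$ be the set of the remaining non-regular parameters with $|f_\lambda^n(0)|\ge\epsilon$ for all $n\ge1$. Suppose that $X$ has positive measure. We may assume that $\lambda=0$ lies in $X$ and is a density point of $X$. Put $f=f_0$, and let $K$ and $\delta$ be given by (F1) for $(-\epsilon,\epsilon)$.

The orbit $x_n=f^{n+1}(0)$ lies in $K$. It has a holomorphic continuation, an orbit $x_n(\lambda)=x_n+O(\lambda)$ of $f_\lambda$, uniformly in $n$. By non-triviality,
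$$f_\lambda(0)-x_0(\lambda)=a\lambda^l+\cdots,\qquad a\ne0.$$
Define $r_n$ by $|a|\,r_n^l\,|Df^n(x_0)|=\delta/100$. Since $r_n$ is exponentially small, $Df_\lambda^n(x_0(\lambda))/Df^n(x_0)\to1$ uniformly for $|\lambda|\le r_n$.

Apply Koebe's Theorem to the branches of (F1). The functions $\Psi_n(z)=f_{r_nz}^{n+1}(0)$ are holomorphic on $\mathbb D$, and $|\Psi_n(z)-x_n(r_nz)|$ is uniformly comparable to $|z|^l$. So a subsequence converges to a non-constant function $\Psi$.

By density, each $z\in(-1,1)$ is a limit of points $z_n$ with $r_nz_n\in X$. Hence the $f$-orbit of $\Psi(z)$ avoids $(-\epsilon,\epsilon)$. It also avoids the basins of attracting cycles, since otherwise $f_{r_nz_n}$ would be regular for some large $n$. Thus $K$ contains the non-degenerate interval $\Psi((-1,1))$, which contradicts (F1). ∎

By Theorem 8.1, every parameter in $\mathcal F_\kappa$ has a neighborhood in which almost every parameter of $\mathcal F_\kappa$ satisfies the Phase-Parameter relation. Countably many such neighborhoods cover the parameters in $\mathcal F_\kappa$. Taking the union over $\kappa$ and applying Lemma 9.1 proves Theorem A. ∎

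## References

[ALM] A. Avila, M. Lyubich, W. de Melo, *Regular or stochastic dynamics in real analytic families of unimodal maps*, Invent. Math. 154 (2003), 451–550.

[ALS] A. Avila, M. Lyubich, W. Shen, *Parapuzzle of the Multibrot set and typical dynamics of unimodal maps*, J. Eur. Math. Soc. 13 (2011); arXiv:0804.2197.

[AM] A. Avila, C. G. Moreira, *Phase-parameter relation and sharp statistical properties for general families of unimodal maps*, arXiv:math/0306156.

[AM1] A. Avila, C. G. Moreira, *Statistical properties of unimodal maps: the quadratic family*, Ann. of Math. 161 (2005); arXiv:math/0010062.

[BR] L. Bers, H. L. Royden, *Holomorphic families of injections*, Acta Math. 157 (1986).

[CS] T. Clark, S. van Strien, *Conjugacy classes of real analytic one-dimensional maps are analytic connected manifolds*, arXiv:2304.00883.

[FM] E. de Faria, W. de Melo, *Rigidity of critical circle mappings II*, J. Amer. Math. Soc. 13 (2000).

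[K] O. S. Kozlovski, *Getting rid of the negative Schwarzian derivative condition*, Ann. of Math. 152 (2000); arXiv:math/0011266.

[L1] M. Lyubich, *Combinatorics, geometry and attractors of quasi-quadratic maps*, Ann. of Math. 140 (1994).

[L2] M. Lyubich, *Dynamics of quadratic polynomials, I–II*, Acta Math. 178 (1997), 185–297.

[L3] M. Lyubich, *Dynamics of quadratic polynomials, III: parapuzzle and SBR measures*, Astérisque 261 (2000).

[L4] M. Lyubich, *Almost every real quadratic map is either regular or stochastic*, Ann. of Math. 156 (2002), 1–78.

[MS] W. de Melo, S. van Strien, *One-Dimensional Dynamics*, Springer, 1993.

[MSS] R. Mañé, P. Sad, D. Sullivan, *On the dynamics of rational maps*, Ann. Sci. École Norm. Sup. 16 (1983).

[Sa] D. Sands, *Misiurewicz maps are rare*, Comm. Math. Phys. 197 (1998).

[Sh] W. Shen, *Decay of geometry for unimodal maps: an elementary proof*, Ann. of Math. 163 (2006).

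[Sl] Z. Słodkowski, *Holomorphic motions and polynomial hulls*, Proc. Amer. Math. Soc. 111 (1991).
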